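\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ind}{\downarrow}
\newcommand{\nind}{\mathrel{\not\,\downarrow}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\C}{\mathfrak{C}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}

\title{Shelah's Main Gap for Uncountable Theories of Finite Rank}
\author{Claude}
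\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that the Main Gap holds for complete first order theories of finite rank in vocabularies of arbitrary cardinality. Either every model of such a theory is determined by a tree of finite height of submodels of bounded size, or the theory has $2^\lambda$ models of cardinality $\lambda$ for all large enough $\lambda$ obeying a mild restriction, which is vacuous under GCH. An amalgamation property takes the place of NOTOP as the dividing line.
\end{abstract}

\section{Introduction}

In this article $T$ is a complete one-sorted first order theory with infinite models, and its vocabulary may have any cardinality. We write $I(\lambda,T)$ for the number of non-isomorphic models of $T$ of size $\lambda$. In \cite{Sh} Shelah proved the Main Gap Theorem:

\begin{thm*}
If $T$ is countable, then either $I(\lambda,T)=2^\lambda$ for all uncountable $\lambda$, or $I(\aleph_\alpha,T)<\beth_{\omega_1}(|\alpha|+\aleph_0)$ for all $\alpha>0$.
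\end{thm*}

The list of spectra in \cite{HHL} and the Borel-reducibility counterparts in \cite{HKM,Mo} rest on this classification, and so they concern countable theories. Countability enters through the omitting types theorem and the existence of prime models; see \cite{LU}. For superstable theories with NDOP of any size, Shelah and Buechler \cite{SB} showed that every model is minimal over a tree of submodels. This does not bound the number of models, because non-isomorphic models can be minimal over the same tree. We obtain the dichotomy for theories of finite rank.

\begin{definition}
$T$ has \emph{rank at most $n$} if it is superstable and every $1$-type has Lascar rank $U\le n$. It has \emph{finite rank} if this holds for some $n<\omega$.
\end{definition}

Our result is Theorem~\ref{main}. If $T$ has rank at most $n$, then either there is a cardinal $\nu$ with
\[ I(\aleph_\alpha,T)\le\beth_{n+1}(\nu+|\alpha|)\quad\text{for all }\alpha, \]
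or there is a cardinal $\chi$ such that $I(\lambda,T)=2^\lambda$ whenever $\lambda>\chi$ is a strong limit, or is regular with $\lambda^\chi<2^\lambda$. This falls short of the full Main Gap for uncountable theories in three respects. Superstable theories of infinite rank are not covered, we give no bound on $\chi$, and without GCH some cardinals $\lambda$ are left out.

Section 2 develops a substitute for prime models. It builds on Lachlan's local isolation, the stable systems of \cite[XII]{Sh}, and the use of regular types and stable groups in \cite{SB}. The decomposition in Lemma~\ref{decomp} is a variant of the one in \cite{SB}. The main new step is Lemma~\ref{descent}, where finite rank is used to turn amalgamation into uniqueness. Section 4 adapts Shelah's skeleton-like sequences \cite{ShE}.

From now on $T$ is superstable, and we work in a monster model $\C$ of $T^{eq}$. We write $\ind$ for non-forking and $R$ for Shelah's rank $R^\infty$. An \emph{a-model} is an $F^a_{\aleph_0}$-saturated model, and $N[a]$ is a-prime over $Na$. We write $r\not\perp A$ if $r$ is non-orthogonal to a type over $\acl(A)$. A type is \emph{foreign} to a formula if it is orthogonal to all stationary types containing that formula. Embeddings are elementary. We use the following known results.

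\begin{fact}[{\cite[V]{Sh}, \cite[1.4, 2.5]{Pi}}]\label{reg}
Let $r$ be a regular type.
\begin{enumerate}
\item $r$ has weight one, and non-orthogonal regular types are orthogonal to the same types. A stationary type of least rank non-orthogonal to a given type is regular. Over an a-model, non-orthogonal types have dependent realizations. Every non-algebraic type of finite $U$-rank is non-orthogonal to a type of $U$-rank one.
\item If $r\not\perp A$, then for some finite $A_0\subseteq A$ we have $r\not\perp A_0$, and $r$ is non-orthogonal to all its conjugates over $\acl(A_0)$.
\item If $r\perp A$, $r\not\perp AB$ and $B\ind_AC$, then $r\perp AC$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[X.2.5, X.3.3, X.7.2]{Sh}}]\label{dop}
\begin{enumerate}
\item If $T$ has DOP, then $I(\lambda,T)=2^\lambda$ for all $\lambda>2^{|T|}$.
\item If $T$ has NDOP and $P$ is a-prime over an independent tree of a-models, then every non-algebraic type over $P$ is non-orthogonal to a model of the tree.
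\item If $T$ has NDOP, $N$ is an a-model and $\tp(a/N)$ is regular and non-trivial, then every non-algebraic type over $N[a]$ is non-orthogonal to $N$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{Hr}, \cite[1.6, 7.4]{Pi}}]\label{grp}
Let $D=\acl(D)$, and let $\Sigma$ be a $D$-invariant family of partial types.
\begin{enumerate}
\item If $\tp(c/D)$ is not foreign to $\Sigma$, then some $c'\in\dcl(Dc)\setminus D$ has a $\Sigma$-internal type over $D$. If the generic type of a connected type-definable group $G$ over $D$ is not foreign to $\Sigma$, then $G/H$ is infinite and $\Sigma$-internal for some relatively definable normal subgroup $H$.
\item Let $\theta$ be a formula over $D$ and $Y$ a $D$-definable $\theta$-internal set. The group of permutations of $Y$ induced by the automorphisms fixing $D\cup\theta(\C)$ pointwise is an intersection of $D$-definable groups acting $D$-definably on $Y$.
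\item Let $X$ be a \emph{homogeneous space}, i.e.\ a definable set with a definable transitive group action. A definable subset of $X$ is \emph{generic} if finitely many of its translates cover $X$, and this holds if and only if it has rank $R(X)$. For each formula $\delta$, the generic types have only finitely many $\delta$-types.
\end{enumerate}
\end{fact}

\section{Completions}

In this section $T$ has NDOP. Its rank is arbitrary.

\begin{definition}
We write $A\subseteq_tB$ if $A\subseteq B$ and every formula over $A$ with a solution in $B$ has one in $A$. A type $p\in S(A)$ is \emph{locally isolated} if for every $\delta(x,y)$ some formula of $p$ decides $\delta(x,a)$ for all $a\in A$. A set $B$ is \emph{locally atomic} over $A$ if every finite tuple from $B$ has a locally isolated type over $A$.
\end{definition}

Local atomicity is transitive \cite[IV]{Sh}, and $\acl(A)$ is locally atomic over $A$. If $A=\acl(A)\subseteq_tB$, then $A\subseteq_t\acl(B)$.

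\begin{lemma}\label{loc}
\begin{enumerate}
\item If $A\subseteq_tA'$ and $B$ is locally atomic over $A$, then the same formulas witness that $B$ is locally atomic over $A'$. Moreover $\tp(B/A)\vdash\tp(B/A')$, $B\ind_AA'$ and $AB\subseteq_tA'B$.
\item If $N\subseteq A$ is a model and $B\ind_NA$, then $A\subseteq_tAB$. If in addition $B$ is locally atomic over $A$, then $B\subseteq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) That $\varphi(x)$ fails to decide $\delta(x,y)$ is a first order condition on $y$. It has no solution in $A$, hence none in $A'$. This gives the first three assertions. For the last, if $\delta(b,a')$ holds and $\varphi$ is the corresponding formula for $b$, move $a'$ into $A$ preserving $\forall x(\varphi(x)\to\delta(x,a'))$.

(2) The first part is finite satisfiability in $N$. Then (1) gives $B\ind_AB$, so $B\subseteq\acl(A)$ and therefore $B\subseteq N$.
\end{proof}

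\begin{definition}
Let $I$ be a rooted tree of finite height; a root alone has height $0$. We write $\eta^-$ for the parent of $\eta$. A \emph{subtree} is a non-empty downward closed subset. A \emph{tree of models} is a family $\N=(N_\eta)_{\eta\in I}$ such that, for every non-root $\eta$,
\[ N_{\eta^-}\prec N_\eta\quad\text{and}\quad N_\eta\ind_{N_{\eta^-}}\textstyle\bigcup\{N_\tau\mid\tau\not\ge\eta\}. \]
It is a \emph{star} if its height is at most $1$. Put $A_J=\bigcup_{\eta\in J}N_\eta$ and $A=A_I$. The \emph{size} of $\N$ is $|I|+|A|$. A \emph{completion} of a subtree $J$ is a model which contains $A_J$ and is locally atomic over it.
\end{definition}

By Lemma~\ref{loc}, $A_J\subseteq_tA$, so every completion of $J$ is independent from $A$ over $A_J$.

Regard $\N$ as a many-sorted structure with sorts $N_\eta$ and the relations induced by all formulas. An \emph{enlargement} of $\N$ is an elementary extension $\N^*$ of this structure, realized in $\C$. Since non-forking over a model is finite satisfiability, $\N^*$ is a tree of models, $A\subseteq_tA^*$ and $N^*_\eta\ind_{N_\eta}A$. For the same reason, every $t$ with $t\ind_{N_\eta}A$ lies in $N^*_\eta$ for some enlargement.

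\begin{lemma}\label{node}
If $B\supseteq A$ is locally atomic over $A$, $r$ is regular and $r\not\perp B$, then $r\not\perp N_\eta$ for some $\eta$.
\end{lemma}
\begin{proof}
Choose a finite $b\in B$ with $r\not\perp b$. Choose an enlargement by $|T|^+$-saturated models, independent from the domain of $r$ over $A$, and let $P$ be a-prime over $A^*$. We show that $P$ realizes the locally isolated type $q=\tp(b/A^*)$.

Take $b'\models q$ with $R(b'/P)$ minimal, and suppose $b'\notin P$. By Fact~\ref{dop}(2) there are $\eta$ and $t$ with $t\ind_{N^*_\eta}P$ and $t\nind_Pb'$. Let $P_0\subseteq P$ have size $|T|$, contain the parameters of formulas witnessing the local isolation of $q$, and satisfy $R(b'/P_0t)<R(b'/P)$. By saturation some $t'\in N^*_\eta$ realizes $\tp(t/P_0)$. If $b''t'\equiv_{P_0}b't$, then $b''\models q$ and $R(b''/P)<R(b'/P)$, a contradiction.

So we may assume $b\in P$. Then $r\not\perp N^*_\eta$ for some $\eta$, and $r\not\perp N_\eta$ by Fact~\ref{reg}(3).
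\end{proof}

\begin{theorem}\label{exist}
Suppose $B=\acl(B)\supseteq A$ is locally atomic over $A$ and is not a model. Then some $B$-definable homogeneous space has a non-empty $B$-definable subset with no point in $B$, all of whose points have locally isolated types over $B$.
\end{theorem}
\begin{proof}
Let $\psi$ be a consistent formula over $B$ with no solution in $B$, of least rank $\alpha$, and let $c\models\psi$. Consider the pairs $(\N^*,D)$ such that $\N^*$ is an enlargement, $D=\acl(D)\supseteq A^*$ is locally atomic over $A^*$, and $B\subseteq_tD$. One such pair is $(\N,B)$. If $(\N^*,D)$ is a pair and $\N^{**}$ enlarges $\N^*$, then $(\N^{**},\acl(DA^{**}))$ is a pair by Lemma~\ref{loc}.

Choose a pair with $R(c/D)$ minimal and with all $N^*_\eta$ a-models. Then $c\notin D$, and by minimality
\[ t\ind_{N^*_\eta}D\quad\text{implies}\quad c\ind_Dt. \tag{$*$} \]
Let $r$ be a stationary type of least rank non-orthogonal to $p=\tp(c/D)$. By Lemma~\ref{node}, $r\not\perp N^*_\eta$ for some $\eta$. By Fact~\ref{reg}(2) we may replace $r$ by a conjugate based on $N^*_\eta$. Let $\theta\in r$ be a formula over $N^*_\eta$ with $R(\theta)=R(r)$.

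We claim that $c\ind_D\theta(\C)$. Given a finite tuple $\bar t$ from $\theta(\C)$, let $\bar t'$ be a maximal subtuple with $\bar t'\ind_{N^*_\eta}D$. Then $c\ind_D\bar t'$ by $(*)$. Each remaining $t_j$ has $R(t_j/D\bar t')<R(\theta)$, so all extensions of its type are orthogonal to $p$. Adding these elements one at a time gives $c\ind_D\bar t$.

By Fact~\ref{grp}(1) and compactness, some $c'=f(c)\notin D$, with $f$ a $D$-definable function, lies in a $D$-definable $\theta$-internal set $Y$. Let $G$ be the group given by Fact~\ref{grp}(2), and let $G_1\supseteq G$ be one of the definable groups given there, of least rank. Since $c'\ind_D\theta(\C)$, the orbit $Gc'$ is the set of realizations of $\tp(c'/D)$. Hence the homogeneous space $X=G_1c'$ is $D$-definable.

A non-empty $D$-definable subset of $X$ is $G$-invariant. By compactness it is invariant under a definable group between $G$ and $G_1$, and such a group has finite index in $G_1$. So every non-empty $D$-definable subset of $X$ is generic. By Fact~\ref{grp}(3), $\tp(c'/D)$ is locally isolated.

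Now $\acl(Dc')$ is locally atomic over $A^*$, and $R(c/Dc')<R(c/D)$. By minimality $B\not\subseteq_tDc'$. So $\varphi(c',d)$ holds for some $d\in D$ and some $\varphi(x,y)$ over $B$ with no solution in $B$. We may assume that $d$ contains the parameters of $f$, $G_1$, $X$ and the action. The set
\[ Z_d=\{x\in X\cap f[\psi(\C)]\mid\varphi(x,d)\} \]
is non-empty, so some finite number $k$ of its translates cover $X$. It is a first order property of $d$ that it defines a homogeneous space $X_d$ covered by $k$ translates of $Z_d$, and that $Z_d$ lies in the image of $\psi$ under a function $f_d$. Choose $d'\in B$ with this property.

The set $Z_{d'}$ has no point in $B$, and $R(X_{d'})=R(Z_{d'})\le\alpha$. Every non-empty $B$-definable subset of $Z_{d'}$ has rank at least $\alpha$, so it is generic. By Fact~\ref{grp}(3), $Z_{d'}$ is as required.
\end{proof}

For $N\prec M$, let $\Reg(M/N)$ be the class of regular types non-orthogonal to $\tp(M/N)$. We write $N\subseteq_aM$ if $N\prec M$ and every strong type over a finite subset of $N$ which is realized in $M$ is realized in $N$.

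\begin{lemma}\label{three}
Let $M'\prec M$ and $r\in\Reg(M/M')$. Let $M'\subseteq C_0\subseteq M$ with $r\perp\tp(C_0/M')$.
\begin{enumerate}
\item If $r$ is not foreign to a formula $\theta$ over $M'$, then $r\not\perp\stp(t/C)$ for some $t\in\theta(M)$ and some $C$ with $C_0\subseteq C\subseteq M$.
\item If $N\subseteq M'$, $N\subseteq_aM$ and $r\not\perp N$, then $t\ind_NC_0$ for some $t\in M\setminus N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) First note that if $D\ind_{M'}M$ and $t\models\theta$, then $Dt\ind_{M'\theta(M)}M$. Indeed, an element $e$ of the canonical base of $\tp(Dt/M)$ has the form $g(\bar d,\bar t)$ with $\bar d\ind_{M'}M$ and $\bar t$ in $\theta(\C)$. By finite satisfiability we can take $\bar d$ in $M'$, and then $\bar t$ in $M$. So $e\in\dcl(M'\theta(M))$.

Take an a-model $D\supseteq M'$ on which $r$ is based and over which some type containing $\theta$ is non-orthogonal to $r$. Moving $M$ over $M'$, we may assume $D\ind_{M'}M$. There are $s\models r|D$ and $t\models\theta$ with $s\nind_DM$ and $s\nind_Dt$. If $r\perp\tp(\theta(M)/M')$, then over $D\theta(M)$ the element $s$ forks with the two independent sets $M$ and $t$. This is impossible, as $r$ has weight one. So $r\not\perp\tp(\bar t/M')$ for some $\bar t$ in $\theta(M)$. As $r\perp\tp(C_0/M')$, we get $r\not\perp\stp(t_i/C_0t_{<i})$ for some $i$.

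(2) Let $\theta$ have least rank among the formulas over $M$ to which $r$ is not foreign. By Fact~\ref{reg}(2) and $N\subseteq_aM$ we may take $\theta$ over $N$. For $t$ and $C$ as in (1) we have $R(t/C)=R(\theta)$, so $t\ind_NC$.
\end{proof}

\begin{corollary}\label{min}
\begin{enumerate}
\item Suppose $A\subseteq B\subseteq M$, where $M$ is a model and $B$ is locally atomic over $A$. Then $M$ contains a completion of $\N$ which contains $B$ and is locally atomic over $B$.
\item Every completion $M$ of $\N$ is minimal over $A$. Hence $|M|\le|A|+|T|$, and $M$ is locally atomic over every $B$ with $A\subseteq B\subseteq M$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Theorem~\ref{exist}, a maximal subset of $M$ which contains $B$ and is locally atomic over $B$ is a model.

(2) Suppose $A\subseteq M'\prec M$ and $M'\ne M$. Let $\N^*$ be an enlargement by a-models, so that $M\ind_{M'}A^*$. Let $M^*\supseteq M$ be a completion of $\N^*$, and let $M''\subseteq M^*$ be a model which contains $M'A^*$ and is locally atomic over it. Since $M'A^*\subseteq_tMA^*$, we have $M''\ind_{M'}M$. So $M''\ne M^*$.

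Take $r\in\Reg(M^*/M'')$. By Lemma~\ref{node}, $r\not\perp N^*_\eta$ for some $\eta$. Lemma~\ref{three}(2) gives $t\in M^*\setminus N^*_\eta$ with $t\ind_{N^*_\eta}A^*$, contradicting Lemma~\ref{loc}(2). The last assertion follows from (1).
\end{proof}

A \emph{system} is a family $(P_u)_{u\in\mathcal U}$, where $\mathcal U$ is a set of subtrees closed under finite intersections, $P_u$ is a completion of $u$, and $P_v\subseteq P_u$ whenever $v\subseteq u$.

\begin{lemma}\label{sys}
The union of a system is locally atomic over $A$. If $(P_u)$ and $(P'_u)$ are systems and $f_u\colon P_u\to P'_u$ are isomorphisms over $A_u$ which increase with $u$, then $\bigcup_uf_u$ is elementary over $A$.
\end{lemma}
\begin{proof}
We may assume $\mathcal U=\{u_1,\dots,u_m\}$, enumerated compatibly with inclusion. Put
\[ B_k=A\cup\bigcup_{i<k}P_{u_i},\qquad\partial_k=A_{u_k}\cup\bigcup_{u_i\subsetneq u_k}P_{u_i}. \]
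By Corollary~\ref{min}, $P_{u_k}$ is locally atomic over $\partial_k$. So by Lemma~\ref{loc} it suffices to show $\partial_k\subseteq_tB_k$. This is the case $J=u_k$ of the statement $(S_{k-1})$, where $(S_k)$ reads as follows.

\begin{quote}
Let $J\in\mathcal U$. Consider a true formula in which each parameter is assigned to some $N_\eta$, or to some $P_{u_i}$ with $i\le k$, containing it. The formula stays true after a suitable replacement of the parameters. Those assigned to $N_\eta$ move into $N_{\eta'}$, where $\eta'$ is the largest node of $J$ below $\eta$. Those assigned to $P_{u_i}$ move into $P_{u_i\cap J}$. Parameters with $\eta\in J$ or $u_i\subseteq J$ do not move.
\end{quote}

For $(S_0)$, remove the relevant nodes outside $J$ one at a time from the top, using finite satisfiability in the parent.

Assume $(S_{k-1})$, and let $\varphi(c,d)$ hold, where $c$ lists the parameters assigned to $P_{u_k}$. Since $\partial_k\subseteq_tB_k$, some $\psi(x,b)\in\tp(c/\partial_k)$ implies $\varphi(x,d)$. Apply $(S_{k-1})$ to
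\[ \exists x\,\psi(x,b)\land\forall x(\psi(x,b)\to\varphi(x,d)), \]
getting $b'$ and $d'$. If $u_k\subseteq J$, then $b'=b$ and we keep $c$. Otherwise $b'$ lies in the model $P_{u_k\cap J}$, and we replace $c$ by a solution of $\psi(x,b')$ there.
\end{proof}

\begin{remark}\label{rem}
We use the following consequences without further comment.
\begin{enumerate}
\item If $P_0\subseteq P_1,P_2$ are completions of $J_1\cap J_2$, $J_1$ and $J_2$, then $P_1\ind_{P_0}P_2$. Indeed, placing them independently gives a system, and its type is unique. Conversely, suppose two trees share a subtree, and completions of them share a completion $P_0$ of that subtree. When placed independently over $P_0$, they lie in a common completion of the union of the two trees.
\item Let $K$ be an index tree, and let $b(\eta)$, $\eta\in K$, be subtrees of $I$ with union $I$ and with $b(\eta)\cap b(\tau)=b(\eta\wedge\tau)$. An increasing family of completions $P_\eta$ of the $b(\eta)$ is called a \emph{coarsening} of $\N$. It is a tree of models. A model containing it is a completion of it if and only if that model is a completion of $\N$.
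\item Let $u$ be a finite subtree which is not a chain. The union $\partial$ of a system on all proper subtrees of $u$ is called a \emph{boundary} for $u$. A \emph{completion of $\partial$} is a completion of $u$ containing $\partial$. Every model containing $\partial$ contains one.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{cover} of $\N$ is a tree of models $(N_\eta)_{\eta\in I'}$ having $\N$ as a subtree, together with a level- and order-preserving map $\pi\colon I'\to I$ and isomorphisms $i_\eta\colon N_{\pi\eta}\to N_\eta$. We require that the $i_\eta$ increase along branches, and that $\pi$ and $i_\eta$ are the identity for $\eta\in I$.

The cover is \emph{$\kappa$-full} if for every $\eta\in I'$ and every child $\tau$ of $\pi\eta$, at least $\kappa$ children of $\eta$ outside $I$ are mapped to $\tau$. A \emph{thickening} of a completion $P$ of $\N$ is a completion $Q\supseteq P$ of a cover of $\N$.
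\end{definition}

A cover of a coarsening is a coarsening of a cover, since each copy of $P_\eta$ contains copies of the models indexed by $b(\eta)\setminus b(\eta^-)$. So a thickening with respect to a coarsening is also one with respect to $\N$.

If $\kappa\ge|T|$ bounds the size of $\N$, then any $\kappa$ elements of a thickening of $P$ lie in a thickening of $P$ of size at most $\kappa$. To see this, keep only the nodes needed for the locally isolating formulas and apply Corollary~\ref{min}.

\begin{definition}\label{class}
$T$ has \emph{amalgamation} if, for every star $(M_0;M_1,M_2)$ and all completions $P$ and $P'$ of it, $P$ embeds over $M_1\cup M_2$ into a thickening of $P'$. A superstable theory is \emph{classifiable} if it has NDOP and amalgamation.
\end{definition}

By minimality, a prime model over $M_1\cup M_2$ is isomorphic to every completion. So the countable theories which are classifiable in the usual sense are classifiable in this sense.

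\section{Classifiable Theories}

In this section $T$ is classifiable. We first show that completions are unique when there is enough room.

\begin{lemma}\label{room}
Let $\kappa\ge|T|$ bound the size of $\N$. Suppose a model $M$ contains a completion $P$ of $\N$ and a $\kappa$-full cover of $\N$. Then every thickening $Q_0$ of $P$ of size at most $\kappa$ embeds into $M$ over $P$.
\end{lemma}
\begin{proof}
For $\xi\le\kappa$ we construct increasing continuous sequences of
\begin{itemize}
\item thickenings $Q_\xi$ of $P$ of size at most $\kappa$, with index trees $I_\xi$,
\item subtrees $J_\xi\subseteq I_\xi$ with completions $P_\xi\subseteq Q_\xi$,
\item embeddings $g_\xi\colon P_\xi\to M$ which send the nodes of $J_\xi$ to nodes of the full cover, respecting $\pi$ and the maps $i_\eta$.
\end{itemize}
Start with $J_0=I$, $P_0=P$ and the identity. At a successor step take $\tau\in I_\xi\setminus J_\xi$ with $\tau^-\in J_\xi$, and put $J_{\xi+1}=J_\xi\cup\{\tau\}$. Fewer than $\kappa$ nodes outside $I$ have been used, so $\tau$ can be sent to an unused node $\eta$ of the full cover. By independence, $g_\xi\cup i_\eta i_\tau^{-1}$ is elementary.

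Choose completions $P'\subseteq Q_\xi$ and $P''\subseteq M$ of the star $(N_{\tau^-};P_\xi,N_\tau)$ and of its image. By amalgamation, some thickening $Q'$ of $P'$ of size at most $\kappa$ contains a copy $P_{\xi+1}$ of $P''$, through an isomorphism $g_{\xi+1}$ extending $g_\xi\cup i_\eta i_\tau^{-1}$. Place $Q'$ so that $Q'\ind_{P'}Q_\xi$, and let $Q_{\xi+1}$ be a common completion as in Remark~\ref{rem}(1).

By bookkeeping we reach a stage $\xi\le\kappa$ with $J_\xi=I_\xi$. Then $P_\xi=Q_\xi$ by minimality, and $g_\xi$ embeds $Q_0$.
\end{proof}

\begin{lemma}\label{cells}
If $P^0$ and $P^1$ are completions of a boundary $\partial$, then $P^0$ embeds over $\partial$ into a thickening of $P^1$.
\end{lemma}
\begin{proof}
Let $\partial$ be a boundary for $u$, and let $u^-$ be $u$ without its maximal nodes. The completions of $u^-$ and of the sets $u^-\cup\{\eta\}$, for $\eta$ maximal, form a coarsening which is a star. So it suffices to treat stars. We identify subtrees with sets of non-root nodes, and argue by induction on the number $m\ge2$ of these nodes. The case $m=2$ is amalgamation.

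Consider a star with nodes $1,\dots,m,*$ and boundary $\partial=\bigcup P_s$. Write $[m]=\{1,\dots,m\}$, $\mu=|P^0|+|T|$ and $\kappa=2^\mu$. Replace $*$ by a set $K$ of $\kappa$ independent copies. For $k\in K$, let $h_k$ be an automorphism of $\C$ which fixes $P_{[m]}$ pointwise and maps $N_*$ onto $N_k$.

For $s\subsetneq[m]$ choose completions $F_s$ of $s\cup K$, increasing with $s$, which contain all $h_k[P_{s\cup\{*\}}]$. For each $S\colon K\to2$ choose a completion $P^S$ of the whole star which contains all $F_s$ and all $h_k[P^{S(k)}]$. Both choices are possible by Lemma~\ref{sys}.

The union $\partial'$ of the $F_s$ is a boundary for the coarsening $(F_\emptyset;F_{\{1\}},\dots,F_{\{m\}})$. Let $M\supseteq\partial'$ be a completion, of size $\kappa$, of a $\kappa$-full cover of this star. By the induction hypothesis and Lemma~\ref{room}, there are embeddings $e_S\colon P^S\to M$ over $\partial'$.

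As $\kappa^\mu<2^\kappa$, there are $S\ne S'$ such that $e_S$ and $e_{S'}$ agree on $P_{[m]}$. Say $S(k)=0$ and $S'(k)=1$. Then $e_Sh_k$ and $e_{S'}h_k$ embed $P^0$ and $P^1$ into $M$, and they agree on $\partial$. Finally, $M$ is a completion of a cover of the star $[m]\cup\{k\}$, so it is a thickening of the image of $P^1$.
\end{proof}

\begin{definition}
A model $M\supseteq A$ is \emph{universal} for $\N$ if, for every boundary $\partial\subseteq M$ for a finite subtree, every completion of $\partial$ embeds into $M$ over $\partial$.
\end{definition}

\begin{lemma}\label{univ}
\begin{enumerate}
\item If $\kappa\ge|T|$ bounds the size of $\N$ and $M$ contains a $\kappa$-full cover of $\N$, then $M$ is universal for $\N$.
\item Suppose $M$ is universal for $\N$, $J_0\subseteq J$ are subtrees, and $P\subseteq M$ is a completion of $J_0$. Then every completion $Q\supseteq P$ of $J$ embeds into $M$ over $P\cup A_J$.
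\end{enumerate}
\end{lemma}
\begin{proof}
(1) Combine Lemmas~\ref{cells} and~\ref{room}.

(2) Choose inside $Q$ a system $(Q_u)$ on the finite subtrees of $J$, with $Q_u\subseteq P$ for $u\subseteq J_0$. By minimality its union is $Q$, and the union over $u\subseteq J_0$ is $P$. We define increasing embeddings $f_u\colon Q_u\to M$ by induction on $|u|$. If $u$ is a chain or $u\subseteq J_0$, let $f_u$ be the identity. Otherwise $\bigcup_{v\subsetneq u}f_v$ is elementary by Lemma~\ref{sys}, and it extends to $Q_u$ by universality.
\end{proof}

For the rest of this section $T$ has rank at most $n$, so all types in $T^{eq}$ have finite $U$-rank. We have to show that enough room can be found inside a given model.

\begin{definition}
A tree of models is \emph{normal} if some of its maximal non-root nodes are designated as \emph{leaves}, and the following hold for every non-root $\eta$.
\begin{enumerate}
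\item $N_\eta\ne N_{\eta^-}$.
\item If $\eta$ is not a leaf, then all types in $\Reg(N_\eta/N_{\eta^-})$ are trivial.
\item If $\eta^-$ is not the root, then all types in $\Reg(N_\eta/N_{\eta^-})$ are orthogonal to $N_{\eta^{--}}$.
\end{enumerate}
The \emph{multiplicity} of a leaf $\ell$ is the number of leaves $\ell'$ with the same parent such that $N_{\ell'}\cong N_\ell$ over $N_{\ell^-}$.
\end{definition}

\begin{lemma}\label{decomp}
Every model of $T$ is a completion of a normal tree of height at most $n$ whose models have size at most $2^{|T|}$.
\end{lemma}
\begin{proof}
Every subset of a model $M$ of size at most $2^{|T|}$ lies in some $N\subseteq_aM$ of size at most $2^{|T|}$. For such $N$ we show by induction on $m$: if $U(c/N)\le m$ for all $c$ in the home sort of $M$, then there is such a tree of height at most $m$ with root $N$. We may assume $M\ne N$.

By Facts~\ref{reg}(1) and~\ref{grp}(1), for every $t\in M\setminus N$ there is $a\in\dcl(Nt)\setminus N$ whose type is non-orthogonal to just one regular type $r_a$, up to non-orthogonality. So there is a maximal $N$-independent set $X\subseteq M\setminus N$ consisting of such elements. Let $(M_a)_{a\in X}$ be a maximal $N$-independent family with $Na\subseteq M_a\subseteq M$, and put $E_a=N\cup\bigcup_{a'\ne a}M_{a'}$. We use two observations.
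\begin{itemize}
\item[(i)] If $t\in M$ and $t\ind_{M_a}E_a$, then $t\in M_a$. This is maximality.
\item[(ii)] For finite $b\in M_a$ and $e\in E_a$, some $e'\in N$ realizes $\stp(e/b)$. Indeed, take a finite $A_0\subseteq N$ with $be\ind_{A_0}N$, and let $e'\in N$ realize $\stp(e/A_0)$.
\end{itemize}

\emph{Each $M_a$ is a model.} Otherwise let $\psi$ be a consistent formula over $M_a$ with no solution in $M_a$, of least rank. By (i), a solution of $\psi$ in $M$ satisfies a formula $\varphi(x,b,e)$ of smaller rank which implies $\psi$. By (ii) we can move $e$ into $N$, a contradiction.

\emph{$M$ is a completion of the star $(N;(M_a)_{a\in X})$.} Let $M'\subseteq M$ be a completion, and suppose $r\in\Reg(M/M')$. By Lemma~\ref{node}, $r\not\perp M_a$ for some $a$. Let $\theta$ have least rank among the formulas over $M_a$ to which $r$ is not foreign. Take $t$ and $C\supseteq M'$ from Lemma~\ref{three}(1). By (i), $t$ satisfies a formula $\varphi(x,b,e)$ of rank less than $R(\theta)$, and $r$ is not foreign to it. Enlarge $b$ so that $r\not\perp b$, and move $e$ into $N$ by (ii). By Fact~\ref{reg}(2) this contradicts the choice of $\theta$.

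By maximality of $X$, every $t\in M_a\setminus N$ forks with $a$ over $N$. Choose $N_a\subseteq_aM_a$ of size at most $2^{|T|}$ containing $Na$. Lemma~\ref{three}(2), applied inside $M_a$, has two consequences. With $M'=N$ and $C_0=Na$, it shows that all types in $\Reg(M_a/N)$ are non-orthogonal to $r_a$. With $M'=C_0=N_a$, it shows that all types in $\Reg(M_a/N_a)$ are orthogonal to $N$.

Suppose $r_a$ is non-trivial, and let $r$ be regular with $r\not\perp b$ for a finite $b\in N_a$. Take an a-model $D\supseteq N$ independent over $N$ from $b$ and the domain of $r$. Then $b$ lies in an a-prime model over $D$ and finitely many independent realizations of regular types non-orthogonal to $r_a$. Fact~\ref{dop}(2,3) gives $r\not\perp D$, hence $r\not\perp N$. So $\Reg(M_a/N_a)$ is empty, that is, $M_a=N_a$. We make $a$ a leaf.

If $r_a$ is trivial, apply the induction hypothesis to $N_a\subseteq_aM_a$. This is possible because $U(c/N_a)<m$ for all $c$ in the home sort of $M_a$. The resulting tree is normal, and the star is a coarsening of it.
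\end{proof}

\begin{lemma}\label{dom}
Let $\N$ be normal, and let $P\subseteq Q$ be completions of subtrees $J\subseteq J'$. Then every $r\in\Reg(Q/P)$ belongs to $\Reg(N_\eta/N_{\eta^-})$ for some $\eta\in J'\setminus J$ with $\eta^-\in J$.
\end{lemma}
\begin{proof}
By Lemma~\ref{loc}, every set independent from $A_{J'}$ over $P$ is independent from $Q$ over $P$. Hence $r\not\perp\tp(A_{J'}/P)$. Adding the nodes one at a time, we find $\eta\in J'\setminus J$ with $r\in\Reg(N_\eta/N_{\eta^-})$. If $\eta^-\notin J$, then $r\perp N_{\eta^{--}}$ and $N_{\eta^-}\ind_{N_{\eta^{--}}}P$. Fact~\ref{reg}(3) then gives $r\perp P$, a contradiction.
\end{proof}

\begin{lemma}\label{triv}
Suppose $Q'\prec Q$ and all types in $\Reg(Q/Q')$ are trivial. If $Z\subseteq Q$ is a completion of a tree contained in $Q'$, then $Z\subseteq Q'$.
\end{lemma}
\begin{proof}
Otherwise $Z\cap Q'$ is not a model, by minimality. By Theorem~\ref{exist}, some $z\in Z\setminus Q'$ lies in a homogeneous space defined over $Q'$. This space has a point in $Q'$, so the acting group has an element in $Q\setminus Q'$.

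It remains to show that every non-algebraic type in a type-definable group $G$ is non-orthogonal to a non-trivial regular type. We use induction on $U(G)$. We may assume that the type is $\tp(g/D)$ for a sufficiently saturated model $D$ and, after a translation, that $G$ is connected. By Fact~\ref{grp}(1), some $G/H$ is infinite and internal to the conjugates of a type $r$ of $U$-rank one. If $x$ and $y$ are independent generics of $G/H$, then $x,y,xy$ are pairwise independent but not independent. So $r$ is non-trivial. If $gH\notin D$, then $\tp(g/D)\not\perp r$. Otherwise a translate of $g$ lies in $H$, and the induction hypothesis applies.
\end{proof}

\begin{definition}
Let $M$ be a completion of a normal tree $\N$, and let $F$ be a set of leaves. For $\eta\in I\setminus F$, let $b(\eta)$ consist of the nodes $\le\eta$ and the members of $F$ whose parent is $\le\eta$. A coarsening $(N'_\eta)_{\eta\in I\setminus F}$ of $\N$ along these subtrees, chosen inside $M$, is called an \emph{absorption} of $\N$.
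\end{definition}

By Lemma~\ref{dom}, $\Reg(N'_\eta/N'_{\eta^-})\subseteq\Reg(N_\eta/N_{\eta^-})$. Together with Fact~\ref{reg}(3), this shows that an absorption is normal, with the remaining leaves as its leaves. An absorption of an absorption is again an absorption.

Absorbing the leaves of small multiplicity may make the multiplicity of other leaves small, and this process need not stop. The next lemma shows that $n$ steps suffice nevertheless.

\begin{lemma}\label{descent}
Let $M$ be a completion of a normal tree $\N^0$, and let $\N^{j+1}$ be an absorption of $\N^j$ for $j<n$. Suppose that all models in these trees have size at most $\kappa\ge|T|$, and that every leaf of $\N^{j+1}$ has multiplicity greater than $\kappa$ in $\N^j$. Then $M$ is universal for $\N^n$.
\end{lemma}
\begin{proof}
Let $\partial\subseteq M$ be a boundary for a finite subtree of $\N^n$. By downward induction on $j\le n$ we show that every completion of $\partial$ has a copy $Z$ over $\partial$ for which there are $J$, $P$ and $Q$ as follows:
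\begin{itemize}
\item $J$ is a subtree of $\N^j$ of size at most $\kappa$, and $P$ is a completion of $J$ with $\partial\subseteq P\subseteq M$;
\item $Q$ is a thickening of $P$ of size at most $\kappa$, and $Z\subseteq Q$;
\item $U(z/P)\le j$ for all $z$ in the home sort of $Z$.
\end{itemize}
For $j=n$ this is Lemma~\ref{cells}. For $j=0$ it gives $Z\subseteq P\subseteq M$, as required.

Suppose we have $Z,J,P,Q$ for $j+1$. The cover completed by $Q$ is normal, its leaves being the preimages of leaves. Let $V$ be the set of its leaves which are not in $J$ but have their parent in $J$. Let $Q'\subseteq Q$ be a completion of $J\cup V$ containing $P$. By Lemma~\ref{dom}, all types in $\Reg(Q/Q')$ are trivial. So $Z\subseteq Q'$ by Lemma~\ref{triv}.

Now pass to $\N^j$. The model $P$ is a completion of the subtree $J^\circ=\bigcup_{\eta\in J}b(\eta)$ of $\N^j$. For $v\in V$, the model $N_v$ is a copy of $N^{j+1}_{\pi v}$ over $N^{j+1}_{v^-}$, so it contains a copy $C_v$ of $N^j_{\pi v}$ over $N^j_{v^-}$. Attaching the $C_v$ to $J^\circ$ gives a tree of models of which $J\cup V$ is a coarsening. Hence $Q'$ is a completion of this tree.

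The leaf $\pi v$ has multiplicity greater than $\kappa$ in $\N^j$. So we can choose distinct leaves $\ell_v\notin J^\circ$ of $\N^j$, with parent $v^-$, such that $N^j_{\ell_v}\cong C_v$ over $N^j_{v^-}$. By independence we can move $Q'$ over $P$ so that $C_v=N^j_{\ell_v}$ for all $v$. Put
\[ J_1=J^\circ\cup\{\ell_v\mid v\in V\},\qquad B=P\cup\bigcup_{v\in V}C_v. \]
Let $P_1\subseteq M$ be a completion of $J_1$ containing $P$. Let $Q_1\supseteq P_1$ be a completion, of size $\kappa$, of a $\kappa$-full cover of $J_1$. By Lemma~\ref{univ} there is an embedding $e\colon Q'\to Q_1$ over $B$.

Let $z$ be in the home sort of $Z$. If $z\in P$, then $e(z)\in P_1$. If not, then $z\nind_PB$ by Lemma~\ref{loc}(2), since $Q'$ is locally atomic over $B$. In that case
\[ U(e(z)/P_1)\le U(e(z)/B)=U(z/B)<U(z/P)\le j+1. \]
So $e[Z],J_1,P_1,Q_1$ are as required for $j$.
\end{proof}

Call a normal tree \emph{$\nu$-good} if its models have size at most $\nu\ge|T|$ and all its leaves have multiplicity greater than $\nu$. Lemma~\ref{descent}, applied to a constant sequence, shows that every completion of a $\nu$-good tree is universal for it.

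\begin{lemma}\label{good}
Let $M$ be a completion of a normal tree $\N$ which is universal for $\N$. Suppose the models of $\N$ have size at most $\mu\ge|T|$, and let $\nu\ge2^\mu$. Then $\N$ has a $\nu$-good absorption in which exactly the leaves of multiplicity at most $\nu$ are absorbed, and no other multiplicity decreases.
\end{lemma}
\begin{proof}
Each node has at most $2^\mu\cdot\nu=\nu$ children to be absorbed, so the new models have size at most $\nu$. Choose $N'_\eta$ for the nodes which are not leaves, and for one leaf $\ell$ in each remaining class of isomorphic siblings. If $\ell'$ is in the class of $\ell$, copy $N'_\ell$ over $N'_{\ell^-}$ so that $N_\ell$ is mapped onto $N_{\ell'}$. By Lemma~\ref{univ}(2) this copy embeds into $M$ over $N'_{\ell^-}\cup N_{\ell'}$. Let $N'_{\ell'}$ be its image.
\end{proof}

\begin{theorem}\label{structure}
There is a cardinal $\nu$, depending only on $|T|$ and $n$, with the following property. Every model of $T$ is a completion of a tree of height at most $n$ whose models have size at most $\nu$, and it is the only completion of that tree up to isomorphism over the tree.
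\end{theorem}
\begin{proof}
Let $g$ be a non-decreasing function on cardinals with $g(\mu)\ge\mu$. Iterate $g$ for $(2^\mu)^+$ steps starting from $2^\mu$, taking suprema at limits, and call the result $g^*(\mu)$. For every set of at most $2^\mu$ cardinals there is then $\mu'$ with $2^\mu\le\mu'\le g^*(\mu)$ such that the interval $(\mu',g(\mu')]$ misses the set. We apply this to stars whose models have size at most $\mu$, in which at most $2^\mu$ multiplicities occur.

\begin{claim}\label{star}
There are non-decreasing functions $g_k$, $k\le n$, with the following property. Let a completion be given of a star $\N^0$ whose non-root nodes are leaves and whose models have size at most $\mu\ge|T|$. Then there are successive absorptions $\N^1,\dots,\N^k$ with models of size at most $\kappa$, where $\mu\le\kappa\le g_k(\mu)$, such that every leaf of $\N^{j+1}$ has multiplicity greater than $\kappa$ in $\N^j$.
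\end{claim}
\begin{proof}
Put $g_0(\mu)=\mu$ and $g_{k+1}(\mu)=g_k(g_k^*(\mu))$. For the step, choose $\mu'$ as above so that no multiplicity lies in $(\mu',g_k(\mu')]$. Let $\N^1$ absorb the leaves of multiplicity at most $\mu'$. Its models have size at most $\mu'$, and we apply the induction hypothesis to it.
\end{proof}

\begin{claim}
For each $h$ there is a non-decreasing function $H_h$ with the following property. If $M$ is a completion of a normal tree $\N$ of height at most $h$ with models of size at most $\mu\ge|T|$, then $M$ is universal for some absorption of $\N$ with models of size at most $H_h(\mu)$.
\end{claim}
\begin{proof}
The case $h=0$ is trivial. Let $h>0$ and $g(\mu)=2^{H_{h-1}(\mu)}$. Consider the star formed by the root and those of its children which are leaves, and choose a completion $M_0\subseteq M$ of it. By Claim~\ref{star} and Lemma~\ref{descent}, $M_0$ is universal for an absorption of this star with models of size at most $\mu_1=g_n(\mu)$.

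Choose $\mu_2$ with $2^{\mu_1}\le\mu_2\le g^*(\mu_1)$ such that no multiplicity in this absorption lies in $(\mu_2,\nu]$, where $\nu=g(\mu_2)$. By Lemma~\ref{good} there is a further absorption with models of size at most $\mu_2$ whose leaves have multiplicity greater than $\nu$. Extend it to an absorption $\N'$ of $\N$, again with models of size at most $\mu_2$.

For each child $\eta$ of the root which is not a leaf, consider the part of $\N'$ with root $\eta$, and choose a completion of it inside $M$. The induction hypothesis and Lemma~\ref{good} give a $\nu$-good absorption of this part. Together these form a $\nu$-good absorption of $\N$, so $M$ is universal for it. Put $H_h(\mu)=g(g^*(g_n(\mu)))$.
\end{proof}

Let $\nu=H_n(2^{|T|})$. By Lemma~\ref{decomp} and the last claim, every model $M$ is a completion of a tree of the required kind for which it is universal. By Lemma~\ref{univ}(2), every other completion of the tree embeds into $M$ over the tree. By minimality the embedding is onto.
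\end{proof}

\section{Non-classifiable Theories}

The following theorem does not need finite rank.

\begin{theorem}\label{many}
Suppose $T$ is superstable with NDOP and does not have amalgamation. Then there is $\chi$ such that $I(\lambda,T)=2^\lambda$ whenever $\lambda>\chi$ is a strong limit, or is regular with $\lambda^\chi<2^\lambda$.
\end{theorem}
\begin{proof}
Let $(M_0;M_1,M_2)$, $P$ and $P'$ witness the failure of amalgamation, and put $\mu=|P|+|T|$. Both $M_1$ and $M_2$ are proper extensions of $M_0$, since otherwise the completion is unique.

For a linear order $L$, form the star over $M_0$ with a copy $M_{i,s}$ of $M_i$ for each $(i,s)\in\{1,2\}\times L$. Two finite sets of nodes, possibly in different orders, \emph{have the same pattern} if they are matched by an order-preserving map of the second coordinates. Such a matching is unique.

By induction on $|v|$, using Lemma~\ref{sys}, we choose a system $(P_v)$ on the finite sets of nodes. We choose one completion for each pattern and copy it to all sets with that pattern. For $v=\{(1,s),(2,t)\}$ we take a copy of $P$ if $s<t$, and a copy of $P'$ otherwise. Put $M_L=\bigcup_vP_v$. If $|L|\ge\mu$, this model has size $|L|$. Every isomorphism between suborders $u\subseteq L$ and $u'\subseteq L'$ induces an isomorphism $M_u\to M_{u'}$, coherently.

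Fix enumerations of $M_1$ and $M_2$. By a \emph{tuple} we now mean a pair $x=(x^1,x^2)$ of sequences of the corresponding lengths. For tuples in a model $M$, write $x\lhd y$ if some embedding $P\to M$ maps $M_1$ to $x^1$ and $M_2$ to $y^2$. Let $a_s=(M_{1,s},M_{2,s})$. In $M_L$ we have
\[ a_s\lhd a_t\iff s<t, \]
because for $s\ge t$ the model $M_L$ is a thickening of the copy of $P'$ over $M_{1,s}\cup M_{2,t}$.

Call a family of tuples $(c_s)_{s\in K}$ in $M$ a \emph{$K$-skeleton} if it has two properties. First, $c_s\lhd c_t\iff s<t$. Second, for every tuple $b$ in $M$ there is $u\subseteq K$ with $|u|\le\mu$ such that the truth values of $b\lhd c_s$ and $c_s\lhd b$ depend only on the position of $s$ relative to $u$. These truth values are then constant around any cut with both cofinalities greater than $\mu$.

Suppose $L$ is a sum of $\mu^+$-saturated dense orders without endpoints. The partial isomorphisms of size at most $\mu$ which preserve the summands have the back-and-forth property, so the induced maps preserve $\lhd$. Hence $(a_s)_{s\in K}$ is a $K$-skeleton in $M_L$ for each summand $K$.

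Let $\sigma>\mu$ and $\kappa>2^\sigma$ be regular. Fix two $\sigma$-saturated dense orders without endpoints, of size at most $2^\sigma$ and of coinitialities $\sigma$ and $\sigma^+$. For $S\subseteq\{\xi<\kappa\mid\cf(\xi)=\sigma\}$ put
\[ K(S)=\sum_{\xi\le\kappa}K_\xi, \]
where $K_\xi$ is the second order if $\xi\in S$ and the first otherwise. Then $K(S)$ is $\sigma$-saturated and has size $\kappa$. Fix a coinitial set $E\subseteq K_\kappa$ of size $\sigma$. The restriction of a $K(S)$-skeleton to $E$ is called its \emph{top}.

\begin{claim}\label{top}
If a $K(S)$-skeleton $c$ and a $K(S')$-skeleton $d$ in $M$ have the same top, then $S\triangle S'$ is non-stationary.
\end{claim}
\begin{proof}
Write $K'_\xi$ for the summands of $K(S')$, and $K_{<\xi}$, $K'_{<\xi}$ for the initial sums. Let $x\ll y$ mean that $x\lhd y$ holds and $y\lhd x$ fails. For $s\in K_{<\kappa}$ we have $c_s\ll d_e$ for all $e\in E$. Hence $c_s\ll d_t$ for all large enough $t\in K'_{<\kappa}$. The same holds with $c$ and $d$ exchanged. So there is a club of $\xi<\kappa$ such that
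\[ c_s\ll d_t\ \text{ for }s\in K_{<\xi},\ t\in K'_\xi,\qquad d_t\ll c_s\ \text{ for }t\in K'_{<\xi},\ s\in K_\xi. \]
Suppose such a $\xi$ lies in $S\setminus S'$. For each $t\in K'_\xi$, the skeleton property of $c$ gives $c_s\lhd d_t$ for all $s$ in an initial segment of $K_\xi$. Since $K'_\xi$ has coinitiality $\sigma$ and $K_\xi$ has coinitiality $\sigma^+$, a single $s\in K_\xi$ works for a coinitial set of $t$. The skeleton property of $d$ now gives $c_s\lhd d_t$ for some $t\in K'_{<\xi}$, a contradiction. The case $\xi\in S'\setminus S$ is symmetric.
\end{proof}

Put $\chi=2^{\mu^+}$. Let $\lambda>\chi$ be regular with $\lambda^\chi<2^\lambda$, and take $\sigma=\mu^+$ and $\kappa=\lambda$. There are $2^\lambda$ classes of sets $S$ modulo the non-stationary ideal, and $M_{K(S)}$ contains a $K(S)$-skeleton. By Claim~\ref{top}, a model of size $\lambda$ contains skeletons for at most $\lambda^\sigma<2^\lambda$ classes. So there are $2^\lambda$ non-isomorphic models. This also covers strongly inaccessible $\lambda$.

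Finally, let $\lambda>\chi$ be a singular strong limit. For $i<\cf(\lambda)$ choose regular cardinals $\sigma_i$ cofinal in $\lambda$, and put $\kappa_i=(2^{\sigma_i})^+$, so that
\[ \sigma_i>\mu+\cf(\lambda)+\sup_{j<i}\kappa_j. \]
Let $K^i(S)$ be the order built from $\sigma_i$ and $\kappa_i$. For a sequence $\bar S=(S_i)_{i<\cf(\lambda)}$ put $L(\bar S)=\sum_iK^i(S_i)$. Let $\mathcal I_i(\bar S)$ be the set of classes of those $S$ for which $M_{L(\bar S)}$ contains a $K^i(S)$-skeleton. It is an invariant of the isomorphism type, and it contains the class of $S_i$.

Suppose $\bar S$ and $\bar S'$ agree up to and including $i$. Consider the partial isomorphisms from $L(\bar S)$ to $L(\bar S')$ of size $\kappa_i$ which preserve the summands and are the identity on the summands $K^j(S_j)$, $j\le i$. The later summands are $\kappa_i^+$-saturated, so these maps have the back-and-forth property for sets of size $\kappa_i$. The induced maps therefore carry $K^i(S)$-skeletons to $K^i(S)$-skeletons.

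This has two consequences. First, $\mathcal I_i(\bar S)$ depends only on $(S_j)_{j\le i}$. Second, taking $\bar S'=\bar S$, there are at most $\kappa_i^{\sigma_i}=\kappa_i$ tops up to these maps, so $|\mathcal I_i(\bar S)|\le\kappa_i$ by Claim~\ref{top}.

Thus, for fixed $(S_j)_{j<i}$, there are $2^{\kappa_i}$ choices of $S_i$ giving different values of $\mathcal I_i$. Making these choices recursively yields $\prod_i2^{\kappa_i}=2^\lambda$ non-isomorphic models of size $\lambda$.
\end{proof}

Combining the two sides gives the dichotomy.

\begin{theorem}\label{main}
Let $T$ be a complete theory of rank at most $n$, in a vocabulary of any cardinality.
\begin{enumerate}
\item If $T$ is classifiable, then there is $\nu$, depending only on $|T|$ and $n$, such that every model of $T$ is determined up to isomorphism by a tree of height at most $n$ of submodels of size at most $\nu$. For all $\alpha$,
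\[ I(\aleph_\alpha,T)\le\beth_{n+1}(\nu+|\alpha|). \]
\item If $T$ is not classifiable, then there is $\chi$ such that $I(\lambda,T)=2^\lambda$ whenever $\lambda>\chi$ is a strong limit, or is regular with $\lambda^\chi<2^\lambda$. Under GCH this covers every $\lambda>\chi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) follows from Fact~\ref{dop}(1) and Theorem~\ref{many}. The first assertion of (1) is Theorem~\ref{structure}.

For the bound, put $\mu=\nu+|\alpha|$. By stationarity, a tree of models is determined by its root together with the number of children of each kind, where the kind of a child is the isomorphism type over the root of the tree above it. Over a fixed parent there are at most $2^\nu$ possibilities for a single model. In a model of size $\aleph_\alpha$, each number of children is one of at most $\mu$ cardinals. By induction on $h$, there are at most $\beth_{h+1}(\mu)$ trees of height at most $h$ over a fixed parent.
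\end{proof}

In the setting of \cite{HKM}, let $T$ be classifiable of rank at most $n$, and let $T'$ be non-classifiable. For all large enough $\kappa=\kappa^{<\kappa}=\aleph_\alpha$ with $\beth_{n+1}(|\alpha|)\le\kappa$, the relation $\cong^\kappa_{T'}$ has more classes than $\cong^\kappa_T$, and so is not reducible to it. Two problems remain.

\begin{question}
Does ZFC prove the dichotomy of Theorem~\ref{main} for superstable theories of infinite rank? For uncountable theories, is $\cong^\kappa_T$ Borel reducible to $\cong^\kappa_{T'}$ whenever $T$ is classifiable, $T'$ is not, and $\kappa=\kappa^{<\kappa}$ is large enough?
\end{question}

\begin{thebibliography}{HKM}
\bibitem[HHL]{HHL} B. Hart, E. Hrushovski and M. C. Laskowski, \emph{The uncountable spectra of countable theories}, Ann. of Math. 152 (2000), 207--257.
\bibitem[Hr]{Hr} E. Hrushovski, \emph{Unidimensional theories are superstable}, Ann. Pure Appl. Logic 50 (1990).
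\bibitem[HKM]{HKM} T. Hyttinen, V. Kulikov and M. Moreno, \emph{A Borel-reducibility counterpart of Shelah's Main Gap Theorem}, arXiv:1602.00605.
\bibitem[LU]{LU} M. C. Laskowski and D. S. Ulrich, \emph{Equivalents of NOTOP}, arXiv:2505.00844.
\bibitem[Mo]{Mo} M. Moreno, \emph{Shelah's Main Gap and the generalized Borel-reducibility}, arXiv:2308.07510.
\bibitem[Pi]{Pi} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.
\bibitem[Sh]{Sh} S. Shelah, \emph{Classification Theory and the Number of Non-isomorphic Models}, 2nd ed., North-Holland, 1990.
\bibitem[ShE]{ShE} S. Shelah, \emph{General non-structure theory and constructing from linear orders}, publication E59.
\bibitem[SB]{SB} S. Shelah and S. Buechler, \emph{On the existence of regular types}, Ann. Pure Appl. Logic 45 (1989), 277--308.
\end{thebibliography}

\end{document}
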